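\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\per}{{\rm per}}
\newcommand{\rem}{{\rm rem}}
\newcommand{\n}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short derivation of the linearized Poisson--Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chenn and Sigal that derives the
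linearized Poisson--Boltzmann equation from the reduced Hartree--Fock equation
at positive temperature. Monotonicity and one commutator identity replace the
Lyapunov--Schmidt reduction and the expansion in the quasi-momentum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The reduced Hartree--Fock equation}
Consider electrons at temperature $T>0$ and chemical potential $\mu$ in a
background charge $\kappa$. In the reduced Hartree--Fock theory, the
electrostatic potential $\phi$ solves
\begin{equation}\label{rhf}
 -\Delta\phi=\kappa-\den f_T(-\Delta-\phi-\mu),\qquad
 f_T(\lambda)=\frac1{e^{\lambda/T}+1},
\end{equation}
where $\den A(x)=A(x,x)$ is the diagonal of the integral kernel of $A$.
Chenn and Sigal \cite[Theorem 1.2]{CS} showed that the response of a dielectric
crystal to a slowly varying charge obeys the linearized Poisson--Boltzmann
equation. We reprove their theorem, using none of their lemmas.

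\subsection{Results}
Fix a lattice $\lat\subset\R^3$, with a parallelepiped $\Omega$ as its cell.
The subscript ``per'' refers to $\lat$-periodic functions. All potentials and
charges are real. A periodic operator $A$ on $L^2=L^2(\R^3)$ has Bloch fibres
$A_k$ acting on $L^2_\per$. The fibres of $p=-i\n$ are $p+k$, and $d\hat k$ is
the normalized Lebesgue measure on the Brillouin zone. We write $\|\cdot\|$ for
the norm of $L^2$ and for operator norms.

\medskip\noindent\textbf{Dielectrics.} We assume the following of the
unperturbed crystal.
\begin{itemize}
\item[{[A1]}] The pair $(\phi_\per,\mu)$ solves \eqref{rhf} with
$\kappa=\kappa_\per\in L^2_\per$, and
$\|\phi_\per\|_{H^2_\per}+|\mu|\le\Lambda$, with $\Lambda$ independent of $T$.
The operator
\[
 h=-\Delta+W,\qquad W=-\phi_\per-\mu,
\]
has a gap at $0$: it has spectrum on both sides of $0$, and
$\dist(0,\spec h)=1$.
\end{itemize}
The value $1$ is the normalization of \cite{CS}. Put
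$\eta_0=\dist(0,\spec h_0)\ge1$ and $c_T=T^{-1}e^{-\eta_0/T}$.

\medskip\noindent\textbf{Dielectric response.} The perturbed background is
$\kappa_\delta(y)=\kappa_\per(y)+\delta^3\kappa'(\delta y)$, where
\begin{itemize}
\item[{[A2]}] $\kappa'\in H^1$;
\item[{[A3]}] $c_T\le\alpha$ and $0<\delta\le\alpha\,c_T^{8/9}$.
\end{itemize}

\medskip\noindent\textbf{Effective coefficients.} For a periodic operator $A$,
let
\[
 \den_\sigma A=\int\den A_k\,d\sigma(k),\qquad
 \tau(A)=\frac1{|\Omega|}\int\Tr A_k\,d\sigma(k).
\]
We treat two choices of $\sigma$, for reasons given in Remark 2:
\[
 \text{(a) }\ d\sigma=d\hat k,\ \text{ so that }\den_\sigma=\den;\qquad
 \text{(b) }\ \sigma\text{ is the unit mass at }k=0.
\]
Let $r=r(z)=(z-h)^{-1}$ and $\oint=\frac1{2\pi i}\int_\Gamma dz\,f_T(z)$, where
the contour $\Gamma$ surrounds $\spec h$ (see Section \ref{sec:den}). Equip
$L^2_\per$ with the product $(\chi,\chi')=|\Omega|^{-1}\int_\Omega\bar\chi\chi'$.
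Define
\begin{gather}
 \nu=\delta^{-2}m_\sigma,\qquad m_\sigma=-\tau(f_T'(h)),\qquad
 \epsilon=1+\epsilon'-\epsilon'',\label{nu}\\
 \epsilon'_{ij}=-4\oint\tau(r^2p_i\,r\,p_j\,r),\qquad
 \epsilon''_{ij}=(\rho'_i,\bar K_0^{-1}\rho'_j),\label{eps}\\
 \rho'_j=2\oint\den_\sigma(r^2p_j\,r),\qquad
 M_0\chi=-\oint\den_\sigma(r\chi r).\label{rho}
\end{gather}
Here $\bar K_0$ is the compression of $-\Delta+M_0$ to periodic functions of
mean zero, and $\bar K_0^{-1}$ is set to zero on constants.

\begin{theorem}\label{thm}
There is $\alpha_0\in(0,1)$, depending only on $\lat$ and $\Lambda$, such that
{\rm[A1]--[A3]} with $\alpha\le\alpha_0$ imply the following, in both cases
{\rm(a)} and {\rm(b)}.
\begin{enumerate}
\item Equation \eqref{rhf} with $\kappa=\kappa_\delta$ has exactly one solution
$\phi_\delta$ in $H^2_\per+H^1$.
\item This solution has the form
\begin{equation}\label{exp}
 \phi_\delta(y)=\phi_\per(y)+\delta\psi(\delta y)+\varphi_\rem(\delta y),
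 \qquad(\nu-\n\cdot\epsilon\n)\psi=\kappa',
\end{equation}
with $\psi,\varphi_\rem\in H^1$ and
\begin{equation}\label{remest}
 \|\n^i\varphi_\rem\|\le C\alpha^{5/12}\,\gamma\,(c_T^{-1/2}\delta)^{2-i},
 \qquad i=0,1.
\end{equation}
Here $\gamma=\delta$ in case {\rm(a)} and $\gamma=1$ in case {\rm(b)}, and $C$
depends only on $\lat$, $\Lambda$ and $\|\kappa'\|_{H^1}$.
\item The coefficients are given by \eqref{nu}--\eqref{rho}. The number $\nu$
is positive, and the matrix $\epsilon$ is real and symmetric, with
$\epsilon\ge1$. At fixed $\delta$, $\nu\to0$ as $T\to0$. For $T\ge1$, $\nu$ is
comparable to $\delta^{-2}T^{1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Discussion}
1) Case (b) is the statement printed in \cite{CS}, with three improvements. The
factor $\alpha^{5/12}$ replaces $\alpha^{1/4-i/2}$, the bound $\epsilon\ge1$
replaces $\epsilon\ge1-O(c_T^2)$, and the hypothesis $\kappa'\in\dot H^{-1}$ is
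dropped. The $O(c_T^2)$ correction that \cite{CS} allows in $m_\sigma$ is not
needed.

We have also made two corrections. First, \cite{CS} asserts that $\nu\to0$ as
$T\to\infty$. This is false under [A1], by part (3). Second, the factor $4$ in
\eqref{eps} is missing from the printed formula, and we regard this as a
misprint. The expansion in the proof of \cite[Lemma 4.3]{CS} inserts
$2k\cdot p$ twice and so produces this factor. It is also needed for the
agreement with \cite{CL} claimed there.

\smallskip
2) The statement in \cite{CS} uses only the fibre $k=0$, and its remainder has
no prefactor $\delta$. The proof there estimates a remainder that does carry
this prefactor. Moreover, the computation in the proof of
\cite[Proposition 4.2]{CS} yields densities of operators on $L^2(\R^3)$, which
are averages over $k$. This is case (a). It is the substantial case, since in
(b) the bound \eqref{remest} exceeds the size of the term $\delta\psi$.

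One cannot take $\gamma=\delta$ in case (b). Indeed, fix $\phi_\per$, $\mu$ and
$\kappa'\ne0$, let \eqref{rhf} define $\kappa_\per$ for each $T$, and take
$\alpha=c_T$. As $\delta\to0$, we have $\delta^{-2}\psi\to\kappa'/m_\sigma$. So
the two expansions together would force $c_T(1/m_{\rm a}-1/m_{\rm b})\to0$ as
$T\to0$, where $m_{\rm a},m_{\rm b}$ are the two values of $m_\sigma$. Now
$m_{\rm b}/c_T$ has a finite positive limit. But $m_{\rm a}/c_T\to\infty$ if
$\eta_0>1$, by \eqref{low}. If $\eta_0=1$, then $m_{\rm a}/c_T\to0$ by dominated
convergence, since $h$ has no eigenvalues \cite[Theorem XIII.100]{RS}.

\smallskip
3) In the regime [A3] the number $\nu$ is large. For this reason the remainder
bound, here as in \cite{CS}, does not single out the matrix $\epsilon$. Our
proof of \eqref{remest} works for every real symmetric matrix with
$1\ls\epsilon\ls1$. The expansion of the Feshbach--Schur map, which leads to the
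formulas for $\epsilon$ in \cite{CS}, is not part of the theorem, and we do not
reprove it.

\medskip\noindent\textbf{Literature.}
At $T=0$, local defects were studied by Canc\`es, Deleurence and Lewin
\cite{CDL}. Canc\`es and Lewin \cite{CL} derived the Adler--Wiser formula for
the permittivity and proved its positivity; the zero temperature computation in
Appendix \ref{app:eps} is modelled on that formula. For $T>0$, Levitt \cite{Lev}
proved existence and screening for small defects, and asked about existence
beyond the perturbative regime. Proposition \ref{prop:solve} gives this, in the
present setting, for all charges in $H^{-1}$. The contour integrals and Schatten
estimates below follow the practice of \cite{CL,Lev,CS}, and the function $V$
below comes from \cite{CS}.

Monotonicity of the density in the potential is well known, and it is a standard
tool for Schr\"odinger--Poisson systems on bounded domains; see Nier \cite{Nier},
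Kaiser, Neidhardt and Rehberg \cite{KNR}, and \cite{BER}. Lemma \ref{lem:pos} is
this fact, in the language of the double operator integrals of Birman and
Solomyak. Commutators with spectral projections are used to gain a gradient in
\cite[Appendix D]{CS}, following earlier work of Canc\`es, Lewin and Stoltz. We
know of no proof of the theorem other than that of \cite{CS}.

\medskip\noindent\textbf{Approach.}
The proof rests on three observations.
\begin{itemize}
\item The identity \eqref{key} shows that the linear response is multiplication
by a periodic function $V\ge0$, up to a form controlled by gradients. The
Poincar\'e inequality then replaces $V$ by its mean. This gives both coercivity
and the effective equation, with no splitting of momenta.
\item The equation is monotone. This gives existence, uniqueness and an a priori
bound for data of any size, with no fixed point argument.
\item The nonlinearity, estimated in $L^3$, is small once $\delta\ll c_T^{5/6}$.
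Since $5/6<8/9$, we can afford to lose any power of $1/T$. So one contour serves
for all potentials, whether or not they preserve the gap.
\end{itemize}

Section \ref{sec:den} collects resolvent estimates. Section \ref{sec:proof}
proves the theorem from three propositions, which are established in Sections
\ref{sec:K} and \ref{sec:N} and Appendix \ref{app:eps}. Appendix \ref{app:m}
contains elementary bounds on $V$.

\section{Densities and resolvents}\label{sec:den}

\subsection{Conventions}
We write $X\ls Y$ if $X\le CY$ with $C=C(\lat,\Lambda)$, and $X\asymp Y$ if
$X\ls Y\ls X$. For example, $\|W\|_{L^\infty}\ls1$. We write
\[
 X\preceq Y\quad\text{if}\quad X\ls(1+T^{-1})^nY
 \ \text{ for some absolute constant }n.
\]
Since $c_T\le T^{-1}e^{-1/T}\le1$, any positive power of $c_T$ absorbs such a
loss:
\begin{equation}\label{absorb}
 X\preceq c_T^{\,a}\,Y\ \text{ for a fixed }a>0\quad\Longrightarrow\quad X\ls Y.
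\end{equation}

Densities are characterized by $\int ab\,\den A=\Tr(aAb)$ for bounded, compactly
supported $a,b$. The Schatten classes are denoted by $S^l$. We use H\"older's
inequality in $S^l$ and the Kato--Seiler--Simon inequality
$\|a(x)b(p)\|_{S^l}\ls\|a\|_{L^l}\|b\|_{L^l}$, $2\le l<\infty$
\cite[Theorem 4.1]{Si}. For $D=|z|-\Delta$, the latter gives
\begin{equation}\label{kss}
 \|aD^{-s}\|_{S^l}\ls|z|^{\frac3{2l}-s}\|a\|_{L^l},\qquad s>\tfrac3{2l}.
\end{equation}

\subsection{Resolvent estimates}
For real $u\in L^2$, the operator $h-u$ is self-adjoint on $H^2$ and bounded
below. Put $r_u=(z-h+u)^{-1}$, so that $r=r_0$. Let $\Gamma$ be the positively
oriented boundary of
\[
 \{z:\ \Re z>-L,\ |\Im z|<T+|\Re z|\}.
\]
Here $L\ge T$ is so large that all Schr\"odinger operators in the formula at
hand are $\ge-L/2$. On the closure of this region,
$|f_T(z)|\ls\min(1,e^{-\Re z/T})$. (If $|\Re z|\le T/2$, then $\Re e^{z/T}>0$.
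Otherwise use $|1+e^{z/T}|\ge|1-e^{\Re z/T}|$.) Hence $f_T(h-u)=\oint r_u$. On
$\Gamma$ we have $|z|\ge T$ and $\dist(z,[-L/2,\infty))\gs|z|$. Thus, uniformly
in $L$ and $u$,
\begin{equation}\label{contour}
 \|r_u\|\ls|z|^{-1},\qquad\int_\Gamma|z|^{-s}|dz|\ls T^{1-s}\quad(s>1).
\end{equation}

\begin{lemma}\label{lem:res}
For $z\in\Gamma$, $u\in H^1$ and $a\in L^6$,
\begin{align}
 \|ur\|_{S^2}+\|ru\|_{S^2}&\preceq|z|^{-1/4}\|u\|,\label{r1}\\
 \|[u,r]\|_{S^2}&\preceq|z|^{-3/4}\|\n u\|,\label{r2}\\
 \|aru\|_{S^2}+\|ura\|_{S^2}&\preceq|z|^{-1/4}\|a\|_{L^6}\|u\|_{L^3}.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
Let $g=(z+\Delta)^{-1}$. Then $|g|\ls D^{-1}$ and $r=g+gWg+gWrWg$. Therefore
\[
 \|D^srD^{1-s}\|\ls1+|z|^{-1}+|z|^{-2}\preceq1,\qquad 0\le s\le1.
\]
The cases $s=0,1$ and \eqref{kss} give \eqref{r1}, and also
$\|r\n\|+\|\n r\|\preceq|z|^{-1/2}$. Now \eqref{r2} follows from
\[
 [u,r]=r[u,h]r=\sum_j\big((r\partial_j)(u_jr)+(ru_j)(\partial_jr)\big),
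 \qquad u_j=\partial_ju.
\]
For \eqref{r3}, write $aru=(aD^{-1/3})(D^{1/3}rD^{2/3})(D^{-2/3}u)$, and apply
\eqref{kss} to the outer factors with $l=6$ and $l=3$. The operator $ura$ is
treated in the same way.
\end{proof}

\subsection{The response map}
Define
\[
 R(u)=\den[f_T(h-u)-f_T(h)],\qquad Mu=-\oint\den(rur).
\]
Fix $T$, and let $u$ range over a bounded subset of $L^2$. Then
$\|(W-u)\xi\|\le\frac12\|\Delta\xi\|+C\|\xi\|$, with one constant $C$. So one $L$
serves for all these $u$, and the identity
\begin{equation}\label{Dr}
 -\Delta r_u=(z-W+u)r_u-1
\end{equation}
shows that $\|(1-\Delta)r_u\|$ is bounded on $\Gamma$. By \eqref{kss},
$\|vr_u\|_{S^2}\le C'\|v\|$. The resolvent identity gives
\begin{equation}\label{diff}
 \lan v,R(u_1)-R(u_2)\ran=-\oint\Tr(v\,r_{u_1}\,w\,r_{u_2}),\qquad w=u_1-u_2.
\end{equation}
Hence $R$ maps $L^2$ continuously into itself. Likewise, $M$ is bounded and
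symmetric on $L^2$. This paragraph uses only that $W$ is real and bounded.

\begin{lemma}\label{lem:pos}
For real $u_1,u_2,w\in L^2$ with $w\ne0$, we have
$-\oint\Tr(w\,r_{u_1}w\,r_{u_2})>0$. The same holds in each Bloch fibre if
$u_1,u_2,w\in L^2_\per$.
\end{lemma}

\begin{proof}
Put $B_j=(h-u_j+L)^{-1}$. The operator $X=B_1^{1/2}wB_2^{1/2}$ is nonzero, and
$\|X\|_{S^2}^2=\Tr(wB_1wB_2)<\infty$. Left multiplication by $h-u_1$ and right
multiplication by $h-u_2$ are commuting self-adjoint operators on $S^2$. Let
$d\omega(x,y)$ be their joint spectral measure in the vector $X$, multiplied by
$(x+L)(y+L)>0$. Then
\[
 -\oint\Tr(w\,r_{u_1}w\,r_{u_2})=-\oint\iint\frac{d\omega(x,y)}{(z-x)(z-y)}
 =-\iint\frac{f_T(x)-f_T(y)}{x-y}\,d\omega(x,y).
\]
The quotient is read as $f_T'(x)$ on the diagonal. It is negative everywhere,
since $f_T'<0$. The proof in a fibre is identical.
\end{proof}

In particular, $R$ is strictly monotone, $M\ge0$ and $M_0\ge0$.

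\section{Dielectric response: proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{The linearized map}
Put $\phi=\phi_\per+u$ and $q(y)=\delta^3\kappa'(\delta y)$. Then \eqref{rhf}
with $\kappa=\kappa_\delta$ becomes
\begin{equation}\label{F}
 F(u):=-\Delta u+R(u)=q.
\end{equation}
Write $F(u)=Ku+N(u)$, where $K=-\Delta+M$ and $N=R-M$. Set
\[
 \|u\|_K^2=\lan u,Ku\ran\ge\|\n u\|^2,\qquad V=-\den f_T'(h)\ge0,\qquad
 m=\frac1{|\Omega|}\int_\Omega V,\qquad m_*=\min(m,1).
\]
Note that $m$ is the value of $m_\sigma$ in case (a). Lemma \ref{lem:m} shows
that
\begin{equation}\label{mV}
 \|V\|_{L^\infty}\preceq m,\qquad c_T\preceq m_*.
\end{equation}
We rely on the following three propositions.

\begin{proposition}\label{prop:K}
For real $u,v\in H^1$,
\begin{gather}
 |\lan v,(K-m)u\ran|\preceq\|\n u\|\|\n v\|
 +m\big(\|u\|\|\n v\|+\|\n u\|\|v\|\big),\label{Km}\\
 \|u\|\preceq m_*^{-1/2}\|u\|_K.\label{coer}
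\end{gather}
\end{proposition}

\begin{proposition}\label{prop:N}
For real $u,v\in H^1$, we have
$|\lan v,N(u)\ran|\preceq\|v\|_{L^3}\|u\|_{L^3}^2$.
\end{proposition}

\begin{proposition}\label{prop:eps}
There is $\alpha_0=\alpha_0(\lat,\Lambda)\in(0,1)$ such that, if
$c_T\le\alpha_0$, then $\epsilon$ is real and symmetric and $1\le\epsilon\ls1$,
in both cases {\rm(a)} and {\rm(b)}.
\end{proposition}

Proposition \ref{prop:eps} and Lemma \ref{lem:m} give part (3) of the theorem.

By \eqref{coer}, $\|\cdot\|_K$ is an equivalent norm on $H^1$. Denote the dual
norm on $H^{-1}$ by $\|\cdot\|_{K'}$. Since $\|u\|_{L^3}^2\ls\|u\|\|\n u\|$,
Proposition \ref{prop:N} and \eqref{coer} provide a number
$\Theta\preceq m_*^{-3/4}$ such that
\begin{equation}\label{Theta}
 |\lan v,N(u)\ran|\le\Theta\,(\|v\|_K\|\n v\|)^{1/2}\,\|u\|_K\|\n u\|.
\end{equation}
In particular, $\|N(u)\|_{K'}\le\Theta\|u\|_K^2$.

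\subsection{Existence and uniqueness}
We use the Browder--Minty theorem \cite[Theorem 26.A]{Ze}. It states that a
continuous, strictly monotone map $F$ from a real separable Hilbert space to its
dual is a bijection, provided $\lan u,F(u)\ran/\|u\|\to\infty$ as
$\|u\|\to\infty$.

\begin{proposition}\label{prop:solve}
For all $T>0$, the map $F:H^1\to H^{-1}$ is a bijection. If $s=\|F(u)\|_{K'}$,
then
\begin{equation}\label{apriori}
 \|u\|_K\le s\max\{2,(4\Theta s)^{4/3}\}.
\end{equation}
\end{proposition}

\begin{proof}
By Section \ref{sec:den}, $F$ is continuous and strictly monotone, and $F(0)=0$.
Let $s>0$ be arbitrary, put $x=\|u\|_K$, and suppose that
$\lan u,F(u)\ran\le sx$ and $x>2s$. Since $\lan u,R(u)\ran\ge0$, we have
$\|\n u\|^2\le sx$. Take $t=2s/x<1$. Monotonicity and \eqref{Theta} give
\[
 sx\ge\lan u,F(u)\ran\ge\lan u,F(tu)\ran
 \ge tx^2-\Theta t^2x^{3/2}(sx)^{3/4}=2sx-4\Theta s^{11/4}x^{1/4}.
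\]
That is, $x\le s(4\Theta s)^{4/3}$. So $\lan u,F(u)\ran\le s\|u\|_K$ implies
\eqref{apriori}, for every $s>0$. This proves both the growth condition of the
Browder--Minty theorem and the stated bound.
\end{proof}

To obtain part (1), it remains to show that every solution $\tilde\phi+u$, with
$\tilde\phi\in H^2_\per$ and $u\in H^1$, has $\tilde\phi=\phi_\per$. Put
$w=\tilde\phi-\phi_\per$, and let $\tilde R$ be the response map of $h-w$. Then
\[
 -\Delta w+\den[f_T(h-w)-f_T(h)]=q+\Delta u-\tilde R(u).
\]
The left side is periodic and the right side lies in $H^{-1}(\R^3)$, so both
vanish. Multiplying the left side by $w$ and integrating over $\Omega$, we get
\[
 \int_\Omega|\n w|^2-\int d\hat k\oint
 \Tr\big(w(z-h_k+w)^{-1}w(z-h_k)^{-1}\big)=0.
\]
By Lemma \ref{lem:pos}, $w=0$. This proves part (1).

\subsection{The remainder}
In this subsection, constants may also depend on $\|\kappa'\|_{H^1}$. Let $u$
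solve \eqref{F}. We have $\|q\|\ls\delta^{3/2}$ and $\|\n q\|\ls\delta^{5/2}$.
By \eqref{coer}, $s=\|q\|_{K'}\preceq m_*^{-1/2}\delta^{3/2}$. Hence \eqref{mV}
and [A3] give
\[
 \Theta s\preceq c_T^{-5/4}\delta^{3/2}\le\alpha^{3/2}c_T^{1/12}.
\]
So $\Theta s\ls1$ by \eqref{absorb}, and \eqref{apriori} yields
\begin{equation}\label{ubound}
 \|u\|_K\preceq m_*^{-1/2}\delta^{3/2}.
\end{equation}

Let $\psi\in H^1$ solve the equation in \eqref{exp}, and put
$U(y)=\delta\psi(\delta y)$. Then
\begin{equation}\label{U}
 (m_\sigma-\n\cdot\epsilon\n)U=q,\qquad
 \|\n^i\varphi_\rem\|=\delta^{3/2-i}\|\n^i(u-U)\|.
\end{equation}

\emph{Case {\rm(a)}.} Here $m_\sigma=m$. The Fourier transform shows that
$m\|U\|\le\|q\|$ and $m\|\n U\|\le\|\n q\|$. Since
$KU-q=(K-m)U+\n\cdot\epsilon\n U$, the bounds \eqref{Km} and \eqref{coer} give
\[
 |\lan v,KU-q\ran|\preceq\big(m^{-1}\|\n q\|+\|q\|\big)\|\n v\|+\|\n q\|\|v\|
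 \preceq\delta^{3/2}(1+m_*^{-1}\delta)\|v\|_K.
\]
Now $K(u-U)=q-KU-N(u)$. By \eqref{Theta} and \eqref{ubound},
\[
 \|u-U\|_K\le\|KU-q\|_{K'}+\Theta\|u\|_K^2
 \preceq\delta^{3/2}\big(1+m_*^{-1}\delta+m_*^{-7/4}\delta^{3/2}\big).
\]
With \eqref{coer} and \eqref{U}, this becomes
\begin{equation}\label{sharp}
 \|\n^i\varphi_\rem\|\preceq\delta\,(m_*^{-1/2}\delta)^{2-i}
 \big(m_*^{1/2}+m_*^{-1/2}\delta+m_*^{-5/4}\delta^{3/2}\big),\qquad i=0,1.
\end{equation}
When the product is multiplied out, no positive power of $m_*$ occurs. So by
\eqref{mV} we may replace $m_*$ by $c_T$. By [A3], the last factor is then at
most $3\alpha^{5/12}c_T^{1/12}$. Now \eqref{absorb} gives \eqref{remest}.

\emph{Case {\rm(b)}.} The Fourier transform gives
$\|\n^iU\|\le m_\sigma^{i/2-1}\|q\|$, and $m_\sigma\gs c_T$ by Lemma
\ref{lem:m}. Together with \eqref{ubound}, \eqref{coer} and \eqref{mV}, this
shows that $\|\n^iu\|+\|\n^iU\|\preceq c_T^{i/2-1}\delta^{3/2}$. Hence
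\[
 \|\n^i\varphi_\rem\|\preceq\delta\,(c_T^{-1/2}\delta)^{2-i}
 \le\alpha c_T^{8/9}(c_T^{-1/2}\delta)^{2-i},
\]
and \eqref{absorb} again gives \eqref{remest}. This proves Theorem \ref{thm}.
\qed

\section{Analysis of the operator $K$. Proof of Proposition \ref{prop:K}}
\label{sec:K}

By density, we may take $u,v\in C_c^\infty$. Expand the product $[v,r][u,r]$.
Each of the four terms is a product of two Hilbert--Schmidt operators. Writing
their traces in terms of kernels, we find
\[
 \Tr([v,r][u,r])=2\Tr(vrur)-2\int uv\,\den(r^2).
\]
Since $\oint r^2=f_T'(h)$, it follows that
\begin{equation}\label{key}
 \lan v,Mu\ran=\int Vuv-\frac12\oint\Tr([v,r][u,r]).
\end{equation}
By \eqref{r2} and \eqref{contour}, the last term is
$\preceq\|\n u\|\|\n v\|$ in absolute value.

The function $V-m$ has mean zero on every cell. So in each cell we may subtract
from $uv$ its average there. The $L^1$ Poincar\'e inequality and \eqref{mV} then
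give
\[
 \Big|\int(V-m)uv\Big|\ls\|V\|_{L^\infty}\|\n(uv)\|_{L^1}
 \preceq m\big(\|u\|\|\n v\|+\|\n u\|\|v\|\big).
\]
This proves \eqref{Km}.

Taking $v=u$ in \eqref{Km} and using $\|\n u\|\le\|u\|_K$, we obtain
$m\|u\|^2\preceq\|u\|_K^2+m\|u\|\|u\|_K$. By Young's inequality,
$m\|u\|^2\preceq(1+m)\|u\|_K^2$. This is \eqref{coer}. \qed

\section{The nonlinear estimate. Proof of Proposition \ref{prop:N}}
\label{sec:N}

We may take $v\in C_c^\infty$. Write $v=ab$ with $|a|=|b|=|v|^{1/2}$. Two
applications of the resolvent identity give $r_u=r-rur+ru\,r_u\,ur$. Therefore
\[
 \lan v,N(u)\ran=\oint\Tr\big((aru)\,r_u\,(urb)\big).
\]
By \eqref{r3} and \eqref{contour}, the trace is
$\preceq|z|^{-3/2}\|v\|_{L^3}\|u\|_{L^3}^2$ in absolute value. Integrating over
$\Gamma$ with \eqref{contour} completes the proof. No smallness of $u$ is needed,
because $r_u$ enters only through its operator norm. \qed

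\appendix

\section{The matrix $\epsilon$. Proof of Proposition \ref{prop:eps}}
\label{app:eps}

Complex conjugation sends $r(z)$ to $r(\bar z)$, $p$ to $-p$, and the fibre $k$
to the fibre $-k$. It preserves $\sigma$ and $\oint$. Hence $\epsilon'$ and $M_0$
are real and $\rho'$ is purely imaginary. Taking adjoints and using cyclicity of
the trace shows that $\epsilon'$ and $M_0$ are Hermitian. So $\epsilon$ is real
and symmetric. Also $\bar K_0\gs1$, because $M_0\ge0$.

Testing $h_0$ on constants gives $\eta_0\le\|W\|_{L^\infty}\ls1$. Thus for small
$\alpha_0$, the condition $c_T\le\alpha_0$ forces $T$ to be as small or as large
as we please. We treat the two ranges separately.

On the contours used below, $|z|\ge\frac12$ and $\|r\|\ls|z|^{-1}$. Hence
$\|Dr\|+\|rD\|\ls1$ by \eqref{Dr}. In each fibre, summing over plane waves gives
$\|\chi D^{-1}\|_{S^2}\ls|z|^{-1/4}\|\chi\|_{L^2_\per}$. So the integrands
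defining $\epsilon'$, $\rho'$ and $M_0$ have norms
\begin{equation}\label{sizes}
 O(|z|^{-3/2}),\qquad O(|z|^{-1}),\qquad O(|z|^{-1/2}),
\end{equation}
as a matrix, a vector in $L^2_\per$ and an operator on $L^2_\per$, respectively.
By the resolvent identity, replacing $W$ by $W'$ changes them by these amounts
times $|z|^{-1}\|W-W'\|_{L^\infty}$, provided the resolvent for $W'$ obeys the
same bounds.

\medskip\noindent\textbf{Small $T$.}
Deform $\Gamma$ into two contours that do not depend on $T$ or $W$. The first,
$\Gamma_-$, is a closed curve in $\{\Re z\le-\frac12\}$ around the negative
spectrum. The second is $\Gamma_+=\{\Re z=\frac12+|\Im z|\}$. For $T\le1$ we have
$|f_T-1|\ls e^{-1/(2T)}$ on $\Gamma_-$ and $|f_T|\ls e^{-\Re z/T}$ on
$\Gamma_+$. By \eqref{sizes},
\[
 \epsilon=\epsilon(0)+O(e^{-1/(2T)}),
\]
where $\epsilon(0)$ is defined with $\frac1{2\pi i}\int_{\Gamma_-}dz$ in place
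of $\oint$. The matrix $\epsilon(0)$ is continuous in $W\in L^\infty$. The
potentials $W$ obeying the norm bound and the gap condition in [A1] form a
compact subset of $L^\infty$. It therefore suffices to show that $\epsilon(0)>1$
for each such $W$. Until the end of this step, all quantities are taken at $T=0$.

Fix a unit vector $e$. Let $\lambda_a$ be the eigenvalues of $h_k$, and put
$d_{ab}=|\lambda_a-\lambda_b|$. Let $\pi_{ab}$ and $\chi_{ab}$ be the matrix
elements of $2e\cdot(p+k)$ and $\chi$ in an orthonormal eigenbasis. The integral
of $(2\pi i)^{-1}(z-\lambda_a)^{-j}(z-\lambda_b)^{-1}$ over $\Gamma_-$ vanishes
if $\lambda_a\lambda_b>0$. Otherwise it equals $-d_{ab}^{-j}$ for $j=1,3$, and
$\pm d_{ab}^{-2}$ for $j=2$. Writing $\sum'$ for
$|\Omega|^{-1}\int d\sigma(k)\sum_{\lambda_a\lambda_b<0}$, we obtain
\[
 e\cdot\epsilon'e={\sum}'\frac{|\pi_{ab}|^2}{d_{ab}^3},\qquad
 (\chi,M_0\chi)={\sum}'\frac{|\chi_{ab}|^2}{d_{ab}},\qquad
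 |(\chi,e\cdot\rho')|\le{\sum}'\frac{|\chi_{ab}||\pi_{ab}|}{d_{ab}^2}.
\]
The operator $M_0$ is bounded, and $-\Delta\gs1$ on functions of mean zero. So
for such functions $(\chi,M_0\chi)\le\vartheta(\chi,\bar K_0\chi)$, with some
$\vartheta<1$. By the Cauchy--Schwarz inequality,
\[
 e\cdot\epsilon''e=\sup_{\chi}
 \frac{|(\chi,e\cdot\rho')|^2}{(\chi,\bar K_0\chi)}
 \le\vartheta\;e\cdot\epsilon'e,
\]
where $\chi\ne0$ ranges over the functions of mean zero in $H^2_\per$. Thus
$\epsilon(0)\ge1+(1-\vartheta)\epsilon'$.

It remains to exclude $e\cdot\epsilon'e=0$. Let $P_k$ be the spectral projection
of $h_k$ for $(-\infty,0)$. It is continuous in $k$, and has constant, finite,
nonzero rank. If $e\cdot\epsilon'e=0$, then $(1-P_k)(e\cdot p)P_k=0$ for
$\sigma$-almost every $k$, and hence for $k=0$. So the range $E$ of $P_0$ is
invariant under translations along $e$. It is then invariant under both $h_0$
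and its translates, and so under multiplication by $w=W(\cdot+te)-W$, for each
$t\in\R$. By the Cayley--Hamilton theorem, a nonzero polynomial in $w$
annihilates $E$. But $E$ contains the ground state of $h_0$, which is strictly
positive. So the continuous function $w$ takes finitely many values. It is
therefore constant, and it vanishes because its mean is zero. Thus $W$ is
constant along $e$, and by separation of variables $\spec h$ is a half-line.
This contradicts [A1].

\medskip\noindent\textbf{Large $T$.}
Use the contour $\Gamma$ and compare with $W'=0$. For $W'=0$ the function
$\rho'$ is constant. So by \eqref{sizes} and \eqref{contour}, the nonconstant
part of $\rho'$ is $O(T^{-1})$, and $\epsilon''=O(T^{-2})$. In the same way,
\[
 \epsilon'_{ij}=-\tfrac23\,\tau\big(f_T'''(p^2)p_ip_j\big)+O(T^{-3/2}).
\]
Multiplied by $T^{1/2}$, the first term is an average of Riemann sums with mesh
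of order $T^{-1/2}$. As $T\to\infty$, it converges to
\[
 -\frac{2}{3(2\pi)^3}\int_{\R^3}f_1'''(|\xi|^2)\xi_i\xi_j\,d\xi=c\,\delta_{ij}.
\]
Here $c$ is a positive multiple of
$-\int_0^\infty f_1'''(t)t^{3/2}dt=-\frac34\int_0^\infty f_1'(t)t^{-1/2}dt>0$.
Hence $\epsilon=1+cT^{-1/2}+o(T^{-1/2})$ uniformly in $W$, and
$1\le\epsilon\ls1$ for large $T$. \qed

\section{Bounds on $m$ and $V$}\label{app:m}

\begin{lemma}\label{lem:m}
In both cases {\rm(a)} and {\rm(b)},
\begin{align}
 &m\gs T^2e^{-1/T},\qquad \|V\|_{L^\infty}+m_\sigma\ls T^{-1}e^{-1/T}
 &&(T\le1),\label{low}\\
 &V\asymp m_\sigma\asymp T^{1/2}&&(T\ge1).\label{high}
\end{align}
In particular, \eqref{mV} holds. In case {\rm(b)}, $m_\sigma\gs c_T$ for all
$T$.
\end{lemma}

\begin{proof}
Put $G=-f_T'$, and note that $G(x)\asymp T^{-1}e^{-|x|/T}$. In case (b), the
eigenvalue of $h_0$ nearest to $0$ gives $m_\sigma\gs c_T$.

Let $T\le1$. For $|x|\ge1$, we have $G(x)\ls T^{-1}e^{-1/T}(1+x^2)^{-1}$. This
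bounds $\Tr G(h_k)$, and hence $m_\sigma$. It also bounds $V$, since by
\eqref{kss}
\[
 \int Va^2=\Tr(aG(h)a)\ls T^{-1}e^{-1/T}\|a(h+i)^{-1}\|_{S^2}^2
 \ls T^{-1}e^{-1/T}\|a\|^2
\]
for all real $a\in C_c^\infty$.

For the lower bound, note that some fibre $h_{k_*}$ has an eigenvalue
$\lambda=\pm1$. Let $\xi$ be a normalized eigenvector. Then
$\|(p+k_*)\xi\|\ls1$, so $\|(h_k-\lambda)\xi\|\ls T$ for $|k-k_*|\le T$. For
these $k$, the operator $h_k$ has an eigenvalue within $O(T)$ of $\lambda$, and
therefore $\Tr G(h_k)\gs T^{-1}e^{-1/T}$. These $k$ form a set of measure
$\gs T^3$. This proves \eqref{low}.

Let $T\ge1$. Then $G(x)\asymp T^{-1}e^{-x/T}$ for $x\ge-\|W\|_{L^\infty}$. By
Trotter's formula, the kernel of $e^{-h/T}$ agrees with that of $e^{\Delta/T}$
up to a factor between $e^{-\|W\|_{L^\infty}}$ and $e^{\|W\|_{L^\infty}}$. So
$V\asymp T^{-1}T^{3/2}$. By the min-max principle,
$\Tr e^{-h_k/T}\asymp\Tr e^{-(p+k)^2/T}\asymp T^{3/2}$. This proves \eqref{high}.

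Finally, \eqref{mV} follows from \eqref{low}, \eqref{high} and
$c_T\le T^{-1}e^{-1/T}\le1$.
\end{proof}

\end{document}
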